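\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newtheorem{warning}[thm]{Warning}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
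\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Opd}{\mathrm{Opd}}
\newcommand{\sOp}{\mathbf{Op}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\FFES}{\mathrm{FFES}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator*{\colim}{colim}

\title[Rectification of enriched $\infty$-operads]{Rectification of enriched $\infty$-operads in arbitrary monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every symmetric monoidal model category $\bV$, inverting the Dwyer--Kan equivalences between $\bV$-enriched operads gives the $\infty$-category of $\infty$-operads enriched in $\bV[W^{-1}]$. This removes the admissibility hypothesis from the rectification theorem of Chu and Haugseng and puts nothing in its place: we do not assume cofibrant generation, functorial factorizations, properness, the monoid axiom, or a cofibrant unit. The main ingredients are a transfer theorem for cofibration categories that does not use the small object argument, and a proof that Muro's very strong unit axiom holds in every monoidal model category.
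\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A (coloured) operad $\bO$ enriched in a symmetric monoidal category $\bV$ has a set of objects, objects of multimorphisms $\bO(x_1,\dots,x_n;y)\in\bV$, and composition maps that are strictly associative, unital and equivariant. When $\bV$ is a symmetric monoidal model category, there are two ways to make a homotopy theory out of this notion. We can keep the strict operads and invert the Dwyer--Kan equivalences. Alternatively, we can first invert the weak equivalences of $\bV$, and then consider operads in the resulting $\infty$-category whose composition is only homotopy-coherent. These are the \emph{enriched $\infty$-operads} of Chu and Haugseng \cite{CH}. The \emph{rectification problem} asks whether the two constructions agree.

For simplicial sets they do, by work of Cisinski and Moerdijk \cite{CM}. Chu and Haugseng \cite[Theorem 5.2.10]{CH}, building on Pavlov and Scholbach \cite{PS}, obtained a positive answer under an \emph{admissibility} hypothesis: for every set $S$, the model structure of $\bV$ must lift to operads with $S$ as their set of objects. They expected \cite[Remark 5.2.6]{CH} that Spitzweck's semi-model structures \cite{Spi} would be enough to treat all cofibrantly generated $\bV$. White and Yau \cite[\S 7]{WYSmith} have since extended the comparison of strict and coherent algebras to semi-model structures. Together with the reductions in \cite{CH}, their work covers cases such as chain complexes in positive characteristic.

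Two restrictions are built into these arguments. First, the (semi-)model structures come from the small object argument, which requires sets of generating cofibrations and smallness conditions. Second, a free operad contains the unit of $\bV$ as a summand, so its multimorphism objects need not be cofibrant. To control their homotopy types one assumes that the unit is cofibrant, or imposes a flatness condition. In this paper we show that neither restriction is necessary.

\subsection{Main Results}

Write $\Opd^{\bV}$ for the category of $\bV$-enriched operads, and $\Opd_\infty^{\cV}$ for the $\infty$-category of $\infty$-operads enriched in a symmetric monoidal $\infty$-category $\cV$. In \S\ref{sec:operads} we prove:

\begin{thm}\label{thm:A}
For every symmetric monoidal model category $\bV$ there is an equivalence of $\infty$-categories
\[ \Opd^{\bV}[\DK^{-1}] \simeq \Opd_\infty^{\bV[W^{-1}]}, \]
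where $W$ is the class of weak equivalences of $\bV$ and $\DK$ is the class of Dwyer--Kan equivalences.
\end{thm}

This applies, for example, to chain complexes with the chain homotopy equivalences, where $\bV[W^{-1}]$ need not even be presentable. We prove the theorem more generally for \emph{symmetric monoidal cofibration categories} (Definition~\ref{def:smcc}), which have no fibrations at all. It fails for general symmetric monoidal categories with weak equivalences (Warning~\ref{warn:finite}).

As in \cite{CH}, the theorem is deduced from a statement about algebras over a fixed operad, which we prove in \S\ref{sec:algebras}:

\begin{thm}\label{thm:B}
Let $\bO$ be a coloured operad in sets on whose operations the symmetric groups act freely. For every symmetric monoidal model category $\bV$ there is an equivalence
\[ \Alg_{\bO}(\bV)[W^{-1}] \simeq \Alg_{\bO}(\bV[W^{-1}]). \]
\end{thm}

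In this generality no model or semi-model structure on $\Alg_{\bO}(\bV)$ is available to us. We show instead that it is a cofibration category, using a transfer theorem proved in \S\ref{sec:cof}. To factor a map of algebras we repeatedly factor the whole underlying map and attach the result as a cell. To solve a lifting problem we enlarge the object we are mapping into, by trivial cells, until a solution exists.

The unit is dealt with in \S\ref{sec:unit}, by the following result.

\begin{thm}\label{thm:C}
Let $\bV$ be a monoidal model category, not necessarily symmetric, and let $q\colon Q\to\one$ be a trivial fibration with $Q$ cofibrant. Then $q\otimes X$ and $X\otimes q$ are weak equivalences for every object $X$.
\end{thm}

Thus the \emph{very strong unit axiom} of Muro \cite{Muro} is always satisfied. Muro observed that it holds in all examples known to him. It has recently been made part of the definition of a monoidal model category by Arakawa \cite[\S 1.1]{Ara}, who notes that he knows no counterexample.

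\subsection{Notation and Terminology}

\begin{itemize}
\item We fix three nested Grothendieck universes. Ordinary categories and operads are regarded as $\infty$-categories and $\infty$-operads without change of notation.
\item We write $\gamma\colon\bC\to\bC[W^{-1}]$ for the $\infty$-categorical localization of a category with weak equivalences. Weak equivalences of diagrams and of algebras are defined on underlying objects.
\item Model categories have all small limits and colimits. Their factorizations need not be functorial.
\item The pushout-product of morphisms $f$ and $g$ is denoted $f\pp g$.
\item A \emph{monoidal model category} is as in \cite[Definition 4.2.6]{Hovey}. That is, it is closed on both sides; for cofibrations $f$ and $g$ the map $f\pp g$ is a cofibration, trivial if $f$ or $g$ is; and the \emph{unit axiom} holds. The latter says that for some (equivalently, any) weak equivalence $q\colon Q\to\one$ with $Q$ cofibrant, $q\otimes X$ and $X\otimes q$ are weak equivalences for all \emph{cofibrant} $X$.
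\item A \emph{chain} is a diagram $(X_\alpha)_{\alpha<\lambda}$ indexed by a small ordinal $\lambda>0$, such that $X_\alpha\cong\colim_{\beta<\alpha}X_\beta$ for all limit ordinals $0<\alpha<\lambda$. Its \emph{transfinite composite} is the map $X_0\to\colim_\alpha X_\alpha$.
\item For a class $\MM$ of morphisms in a cocomplete category, $\cell(\MM)$ is the class of transfinite composites of pushouts of elements of $\MM$. It is closed under pushouts, coproducts and transfinite composition.
\item For a set $S$ and an object $A$, we write $S\cdot A$ for $\coprod_S A$.
\end{itemize}

\section{Cofibration Categories}\label{sec:cof}

This section provides our substitute for transferred model structures. In \S\ref{subsec:loc} we recall Cisinski's results on localizations of cofibration categories, and in \S\ref{subsec:transfer} we prove the transfer theorem.

\subsection{Localizations of Cofibration Categories}\label{subsec:loc}

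We use the following variant of a notion going back to Brown \cite{Brown}; compare \cite{RB} and \cite[Chapter 7]{Cis}.

\begin{defn}
Let $\bC$ be a category with an initial object $\emptyset$ and two classes of morphisms, called \emph{weak equivalences} and \emph{cofibrations}. A morphism in both classes is a \emph{trivial cofibration}, and $X$ is \emph{cofibrant} if $\emptyset\to X$ is a cofibration. We call $\bC$ a \emph{cofibration category} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item The object $\emptyset$ is cofibrant, as are the source and target of any cofibration. Cofibrations are closed under composition and include the isomorphisms with cofibrant source.
\item The pushout of a (trivial) cofibration along a morphism to a cofibrant object exists and is a (trivial) cofibration.
\item The transfinite composite of a chain of (trivial) cofibrations exists and is a (trivial) cofibration.
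\item Every morphism with cofibrant source factors as a cofibration followed by a weak equivalence.
\item The weak equivalences are exactly the morphisms that become invertible in $\bC[W^{-1}]$.
\end{enumerate}
We write $\bC^c$ for the full subcategory of cofibrant objects.
\end{defn}

\begin{remark}
By (C5), weak equivalences are closed under retracts and have the 2-of-3 property. By (C2) and (C3), (trivial) cofibrations are closed under coproducts. Any full subcategory containing $\bC^c$ is again a cofibration category. Brown's lemma holds: if a functor from $\bC^c$ to a cofibration category takes trivial cofibrations to weak equivalences, then it preserves all weak equivalences. Finally, every model category is a cofibration category, using the cofibrations between cofibrant objects.
\end{remark}

\begin{thm}[Cisinski]\label{thm:cis}
Let $\bC$ be a cofibration category.
\begin{enumerate}[(i)]
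\item If $\bD\subseteq\bC$ is a full subcategory containing $\bC^c$, then $\bD[W^{-1}]\to\bC[W^{-1}]$ is an equivalence.
\item The $\infty$-category $\bC[W^{-1}]$ has small colimits. The functor $\gamma$ preserves small coproducts of cofibrant objects and the pushouts in \textup{(C2)}.
\item For every small category $I$, the canonical functor
\[ \Fun(I,\bC)[W^{-1}]\to\Fun(I,\bC[W^{-1}]) \]
is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
These are dual to results in \cite{Cis}. Part (i) is Theorem 7.5.18, applied to both $\bC$ and $\bD$. Part (ii) is contained in Proposition 7.5.6 and \S 7.7. Part (iii) is Theorem 7.9.8; see also \cite{Lenz}.
\end{proof}

If both functors in an adjunction preserve weak equivalences, then the unit, counit and triangle identities descend to the localizations, so the induced functors are again adjoint. This gives a way to recognize colimits.

\begin{lemma}\label{lem:colim}
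Let $\bC$ be a cofibration category and $I$ a small category. Let $\bD\subseteq\bC$ and $\bE\subseteq\Fun(I,\bC)$ be full subcategories whose inclusions induce equivalences on localizations. Suppose that
\begin{enumerate}[(1)]
\item the constant diagram on any object of $\bD$ lies in $\bE$,
\item every diagram in $\bE$ has a colimit in $\bC$, which lies in $\bD$,
\item the functor $\colim\colon\bE\to\bD$ preserves weak equivalences.
\end{enumerate}
Then $\gamma$ preserves the colimit of every diagram in $\bE$.
\end{lemma}

\begin{proof}
The adjunction between $\colim\colon\bE\to\bD$ and the constant diagram functor descends to the localizations. By Theorem~\ref{thm:cis}(iii), the resulting right adjoint is the diagonal $\bC[W^{-1}]\to\Fun(I,\bC[W^{-1}])$. Hence the unit at $X\in\bE$ is a colimit cocone in $\bC[W^{-1}]$. This unit is the image under $\gamma$ of the colimit cocone of $X$.
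\end{proof}

\subsection{Transfer along Adjunctions}\label{subsec:transfer}

In this subsection we fix a cofibration category $\bC$, a cocomplete category $\bA$, and a small family of adjunctions
\[ T_j : \bC \rightleftarrows \bA : U_j \qquad (j\in J). \]

\begin{defn}\label{def:transfer}
Let $\II$ be the class of morphisms $T_j(f)$ with $j\in J$ and $f$ a cofibration, and let $\JJ$ be the class of those with $f$ a trivial cofibration. An object $X\in\bA$ is a \emph{cell object} if $\emptyset\to X$ lies in $\cell(\II)$. A \emph{cofibration} in $\bA$ is a morphism in $\cell(\II)$ whose source is a cell object. A \emph{weak equivalence} in $\bA$ is a morphism that every $U_j$ takes to a weak equivalence.
\end{defn}

The classes $\II$ and $\JJ$ are usually not small. Nevertheless, we have:

\begin{propn}\label{propn:transfer}
Suppose the following hold for every $l\in J$.
\begin{enumerate}[(a)]
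\item The functor $U_l$ preserves colimits of chains, and $U_l(\emptyset)$ is cofibrant.
\item If $X$ is a cell object and $X\to Y$ is a pushout of a morphism in $\II$ (respectively $\JJ$), then $U_lX\to U_lY$ is a cofibration (respectively a trivial cofibration).
\end{enumerate}
Then $\bA$ is a cofibration category, and the functors $U_l$ preserve cofibrant objects. Moreover, every trivial cofibration $X\to Y$ in $\bA$ is a retract, under $X$, of a morphism in $\cell(\JJ)$.
\end{propn}

The next lemma takes the place of a smallness hypothesis.

\begin{lemma}\label{lem:seq}
Let $X_0\to X_1\to\cdots$ be a sequence of cofibrations in $\bC$ with colimit $X$, and let $p\colon X\to Y$ be a morphism. Suppose each $X_n\to X_{n+1}$ factors through an object $Z_n$ for which the composite $Z_n\to X_{n+1}\to Y$ is a weak equivalence. Then $p$ is a weak equivalence.
\end{lemma}

\begin{proof}
The maps $Z_n\to X_{n+1}\to Z_{n+1}$ make $(Z_n)$ a sequence with colimit $X$. We factor the map of sequences $(X_n)\to(Z_n)$ through a third sequence $(Z'_n)$. Obtain $Z'_0$ by applying (C4) to $X_0\to Z_0$. Given $Z'_n$, obtain $Z'_{n+1}$ by applying (C4) to
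\[ Z'_n\amalg_{X_n}X_{n+1}\to Z_{n+1}. \]
The maps $Z'_n\to Z'_{n+1}$ are cofibrations by (C2). They are trivial because all the maps $Z'_n\to Z_n\to Y$ are weak equivalences. By (C3) and the 2-of-3 property, $Z':=\colim Z'_n\to Y$ is a weak equivalence. The composite $X\to Z'\to\colim Z_n\cong X$ is the identity, so $p$ is a retract of this weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:transfer}]
By (a), (b) and (C3), each $U_l$ preserves cofibrant objects and cofibrations. For the same reason:
\begin{equation}\tag{$*$}
\text{a morphism in $\cell(\JJ)$ out of a cell object is a weak equivalence.}
\end{equation}
Axiom (C1) for $\bA$, and the parts of (C2) and (C3) that concern cofibrations, follow from the closure properties of $\cell(\II)$. Axiom (C5), and the part of (C3) that concerns trivial cofibrations, follow by applying the functors $U_l$. We prove the remaining assertions in three steps.

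\emph{Step 1: Factorizations.} Let $X_0\to Y$ be a morphism out of a cell object. Suppose we have constructed a cell object $X_n$ over $Y$. For each $j$, use (C4) in $\bC$ to choose a factorization $U_jX_n\to Z_{n,j}\to U_jY$. Define $X_{n+1}$ by the pushout
\[
\begin{tikzcd}
\coprod_j T_jU_jX_n \arrow{r}\arrow{d} & \coprod_j T_jZ_{n,j} \arrow{d}\\
X_n \arrow{r} & X_{n+1},
\end{tikzcd}
\]
where the left map is given by the counits. Then $X_n\to X_{n+1}$ is a cofibration, and the maps $Z_{n,j}\to U_jY$ extend $X_n\to Y$ to $X_{n+1}$. The map $U_jX_n\to U_jX_{n+1}$ factors through $Z_{n,j}$, over $U_jY$. By (a) and Lemma~\ref{lem:seq}, $\colim X_n\to Y$ is therefore a weak equivalence. Since $X_0\to\colim X_n$ is a cofibration, this proves (C4).

\emph{Step 2: The retract property.} Let $X\to Y$ be a trivial cofibration. Write it as the composite of a chain $(Y_\alpha)_{\alpha\le\lambda}$ of pushouts of morphisms in $\II$, with $Y_0=X$ and $Y_\lambda=Y$. We construct a chain $(X_\alpha)_{\alpha\le\lambda}$ of pushouts of morphisms in $\JJ$, with $X_0=X$, together with compatible factorizations
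\[ Y_\alpha\to X_\alpha\to Y \]
of the given maps $Y_\alpha\to Y$. For $\alpha=0$ the first map is the identity, and at limit ordinals we take colimits.

For the successor step, suppose $Y_{\alpha+1}$ is obtained by attaching $T_j(f)$, where $f\colon A\to B$ is a cofibration, along the adjoint of $A\to U_jY_\alpha$. The object $U_jX_\alpha$ is cofibrant and receives a map from $A$. By (C2) and (C4) we get morphisms
\[ U_jX_\alpha\to U_jX_\alpha\amalg_A B\to Z\to U_jY, \]
of which the first two are cofibrations and the last is a weak equivalence. Now $X\to X_\alpha$ is a weak equivalence by $(*)$, and $X\to Y$ is one by assumption. Hence $X_\alpha\to Y$ is a weak equivalence, and so the cofibration $g\colon U_jX_\alpha\to Z$ is trivial.

Let $X_\alpha\to X_{\alpha+1}$ be the pushout of $T_j(g)$ along the counit. The map $Z\to U_jY$ extends $X_\alpha\to Y$ to $X_{\alpha+1}$. The map $B\to Z\to U_jX_{\alpha+1}$ extends $Y_\alpha\to X_{\alpha+1}$ to $Y_{\alpha+1}$. The composite $Y_{\alpha+1}\to X_{\alpha+1}\to Y$ agrees with the given map on $Y_\alpha$ and on $T_jB$, so the two are equal. This completes the induction, and for $\alpha=\lambda$ we obtain the required retraction $Y\to X_\lambda\to Y$.

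\emph{Step 3: Pushouts of trivial cofibrations.} Let $X\to Y$ be a trivial cofibration and $X\to X'$ a morphism to a cell object. By Step 2, $X'\to X'\amalg_XY$ is a retract of $X'\to X'\amalg_XX_\lambda$. The latter lies in $\cell(\JJ)$, so it is a weak equivalence by $(*)$. This proves the rest of (C2).
\end{proof}

As a first application we recover a standard fact that will be needed later.

\begin{cor}\label{cor:chains}
If $\bC$ is a cocomplete cofibration category, then $\gamma$ preserves the colimit of every chain of cofibrations.
\end{cor}

\begin{proof}
Let $\bA=\Fun(\lambda,\bC)$ for an ordinal $\lambda>0$, and let $U_j$ be evaluation at $j<\lambda$. Then $T_j(A)$ has the value $A$ at $i\ge j$ and the value $\emptyset$ elsewhere, so Proposition~\ref{propn:transfer} applies. We use Lemma~\ref{lem:colim} with $\bD=\bC^c$ and $\bE=\bA^c$, as we may by Theorem~\ref{thm:cis}(i).

The constant diagram on $A\in\bC^c$ is the cell object $T_0(A)$. Since $\colim T_j(f)\cong f$, the colimit functor takes cell objects to cofibrant objects. By the retract property it takes trivial cofibrations to weak equivalences, so by Brown's lemma it preserves weak equivalences between cell objects. Thus $\gamma$ preserves the colimit of every cell object.

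It remains to see that a chain of cofibrations $X$ is a cell object. It is the colimit of the chain $(X^{(\alpha)})_{\alpha<\lambda}$ with $X^{(\alpha)}_i=X_{\min(i,\alpha)}$. Here $X^{(0)}=T_0(X_0)$, and $X^{(\alpha)}\to X^{(\alpha+1)}$ is a pushout of $T_{\alpha+1}(X_\alpha\to X_{\alpha+1})$.
\end{proof}

\section{Monoidal Structures and the Unit}\label{sec:unit}

In \S\ref{subsec:smcc} we describe the setting of our rectification theorems. It requires a cofibrant unit, but in \S\ref{subsec:unit} we show that it nevertheless includes every symmetric monoidal model category.

\subsection{Symmetric Monoidal Cofibration Categories}\label{subsec:smcc}

\begin{defn}\label{def:smcc}
A \emph{symmetric monoidal cofibration category} is a complete and cocomplete closed symmetric monoidal category $\bV$ with the structure of a cofibration category, such that
\begin{enumerate}[(1)]
\item the unit $\one$ is cofibrant,
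\item for cofibrations $f$ and $g$ the map $f\pp g$ is a cofibration, trivial if $f$ or $g$ is.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:monloc}
Let $\bV$ be a symmetric monoidal cofibration category. Then $\cV:=\bV[W^{-1}]$ has a canonical symmetric monoidal structure for which $\gamma\colon\bV^c\to\cV$ is symmetric monoidal. Its tensor product preserves small colimits in each variable.
\end{lemma}

\begin{proof}
For $X$ cofibrant we have $X\otimes f=(\emptyset\to X)\pp f$, so $X\otimes-$ preserves (trivial) cofibrations. Hence $\bV^c$ is a symmetric monoidal subcategory, and by Brown's lemma its tensor product preserves weak equivalences. The first claim follows from \cite[Proposition 4.1.7.4]{HA} and Theorem~\ref{thm:cis}(i).

By Theorem~\ref{thm:cis}(iii) and (C4), every small family of objects in $\cV$ comes from a family in $\bV^c$, and every span in $\cV$ comes from a span of cofibrations. Theorem~\ref{thm:cis}(ii) then shows that $\gamma X\otimes-$ preserves coproducts and pushouts, and hence all small colimits.
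\end{proof}

\subsection{The Unit of a Monoidal Model Category}\label{subsec:unit}

In this subsection the words ``cofibration'' and ``cofibrant'' refer to a model structure, unless stated otherwise. The following notion is taken from \cite{Muro}; the corresponding objects were introduced by Lewis and Mandell \cite{LM}.

\begin{defn}
A morphism $f$ in a symmetric monoidal model category is a \emph{pseudo-cofibration} if $f\pp g$ is a (trivial) cofibration whenever $g$ is a (trivial) cofibration. An object $X$ is \emph{pseudo-cofibrant} if $\emptyset\to X$ is a pseudo-cofibration.
\end{defn}

\begin{propn}\label{propn:pseudo}
Every symmetric monoidal model category $\bV$ is a symmetric monoidal cofibration category, with the same weak equivalences, and with the pseudo-cofibrations between pseudo-cofibrant objects as its cofibrations.
\end{propn}

The idea of enlarging the cofibrations, and detecting weak equivalences by tensoring with a cofibrant replacement of the unit, is due to Muro \cite{Muro}, who assumes the very strong unit axiom. We first prove that this axiom is automatic.

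\begin{proof}[Proof of Theorem~\ref{thm:C}]
We treat $p:=q\otimes X\colon Q\otimes X\to X$; the other case follows by reversing the tensor product. It suffices to show that $p$ has a right inverse and a left inverse in the homotopy category.

Choose a weak equivalence $r\colon X'\to X$ with $X'$ cofibrant. The composite $p\circ(Q\otimes r)=r\circ(q\otimes X')$ is a weak equivalence by the unit axiom. This gives a right inverse.

For the left inverse, write $[A,-]$ for the right adjoint of $A\otimes-$. Choose a weak equivalence $j\colon Q\otimes X\to F$ with $F$ fibrant, and let $\phi\colon X\to[Q,F]$ be its adjoint. We will show that $\phi p$ is a weak equivalence. The map $[q,F]\colon F\cong[\one,F]\to[Q,F]$ is a weak equivalence, by the adjoint form of the unit axiom \cite[Lemma 4.2.7]{Hovey}. The two maps
\[ \phi p,\quad [q,F]\circ j \;\colon\; Q\otimes X\to[Q,F] \]
are adjoint to $j\circ(Q\otimes q\otimes X)$ and $j\circ(q\otimes Q\otimes X)$, respectively.

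Factor the fold map of $Q$ as a cofibration $(i_0,i_1)\colon Q\amalg Q\to C$ followed by a weak equivalence $s\colon C\to Q$. In the commutative square
\[
\begin{tikzcd}[column sep=7em]
(Q\amalg Q)\otimes Q \arrow{r}{(Q\otimes q,\;q\otimes Q)}\arrow{d} & Q \arrow{d}{q}\\
C\otimes Q \arrow[swap]{r}{qs\otimes q}\arrow[dashed]{ur}{H} & \one
\end{tikzcd}
\]
the left map is a cofibration and $q$ is a trivial fibration, so a lift $H$ exists. Let $h\colon Q\otimes X\to[C,F]$ be adjoint to $j\circ(H\otimes X)$. Then
\[ [i_0,F]\circ h=\phi p,\qquad [i_1,F]\circ h=[q,F]\circ j. \]
The maps $[i_0,F]$ and $[i_1,F]$ are weak equivalences, because $i_0$ and $i_1$ are trivial cofibrations and $F$ is fibrant. The second equation shows that $h$ is a weak equivalence, and the first then shows that $\phi p$ is one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:pseudo}]
By adjunction, pseudo-cofibrations are characterized by a left lifting property. They therefore contain the isomorphisms and are closed under pushouts and transfinite composition. They contain the cofibrations and the map $\emptyset\to\one$, and they are closed under $\pp$ since $\pp$ is associative. This gives (C1), (C4), and the parts of (C2) and (C3) that do not involve weak equivalences. Axiom (C5) holds in any model category.

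Let $q\colon Q\to\one$ be as in Theorem~\ref{thm:C}. If $f$ is a pseudo-cofibration, then $Q\otimes f$ is a cofibration. By Theorem~\ref{thm:C}, $f$ is a weak equivalence if and only if $Q\otimes f$ is a trivial cofibration. Since $Q\otimes-$ preserves colimits, the remaining parts of (C2) and (C3) follow.

Finally, let $f\colon A\to B$ and $f'\colon A'\to B'$ be pseudo-cofibrations between pseudo-cofibrant objects. The source of $f\pp f'$ is pseudo-cofibrant, since it is obtained from the pseudo-cofibrant object $A\otimes B'$ by a pushout of the pseudo-cofibration $f\otimes A'$. If $f$ is a weak equivalence, then $Q\otimes(f\pp f')\cong(Q\otimes f)\pp f'$ is a trivial cofibration, so $f\pp f'$ is a weak equivalence.
\end{proof}

\begin{remark}
The symmetric monoidal structure on $\bV[W^{-1}]$ is usually defined by localizing the full subcategory of cofibrant objects, with the unit adjoined. This is a symmetric monoidal subcategory of the pseudo-cofibrant objects, and it has the same localization by Theorem~\ref{thm:cis}(i). Hence Lemma~\ref{lem:monloc} recovers the usual structure.
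\end{remark}

\section{Rectification of Algebras}\label{sec:algebras}

Our goal in this section is Theorem~\ref{thm:B}. In \S\ref{subsec:cell} we apply the transfer theorem to algebras and to simplicial algebras, and in \S\ref{subsec:real} we use this to compute geometric realizations. The comparison follows in \S\ref{subsec:comp} from the monadicity theorem. This last step follows Lurie's strategy for associative and commutative algebras \cite[\S\S 4.1.8, 4.5.4]{HA}, which is also used in \cite{PS,HauAlg,WYSmith}.

\subsection{Cell Algebras}\label{subsec:cell}

\begin{notation}
Let $\bO$ be an operad in sets with a small set $K$ of colours. For a list $c=(c_1,\dots,c_n)$ of colours, let $\Sigma_c\subseteq\Sigma_n$ be its stabilizer. We call $\bO$ \emph{$\Sigma$-free} if $\Sigma_c$ acts freely on $\bO(c;k)$ for all $c$ and $k$. For algebras in a cocomplete closed symmetric monoidal category, we write $T_k$ for the left adjoint of the functor $X\mapsto X_k$ that evaluates at $k\in K$. Recall that the category of algebras is cocomplete, and that these evaluation functors preserve filtered colimits and reflexive coequalizers.
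\end{notation}

For the rest of this section we fix a $\Sigma$-free operad $\bO$ and a symmetric monoidal cofibration category $\bV$, and we put $\cV=\bV[W^{-1}]$.

\begin{propn}\label{propn:algcof}
The categories $\Alg_{\bO}(\bV)$ and $\Fun(\Delta^{\op},\Alg_{\bO}(\bV))$ are cofibration categories, with the structures of Definition~\ref{def:transfer} for their evaluation functors to $\bV$. These functors preserve cofibrant objects.
\end{propn}

We need the standard filtration of the enveloping operad of a free extension. It is a purely categorical statement, for which we refer to \cite[\S\S 4.3, 5.3]{WYCol}, in particular Propositions 4.3.17 and 5.3.2.

\begin{propn}\label{propn:filt}
Let $\bE$ be a complete and cocomplete closed symmetric monoidal category. There are functors $X\mapsto\bO_X(c;k)$ from $\Alg_{\bO}(\bE)$ to $\Sigma_c$-objects in $\bE$ with the following properties.
\begin{enumerate}[(i)]
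\item They preserve filtered colimits, and for $c$ empty we have $\bO_X(c;k)\cong X_k$.
\item If $X$ is the initial algebra, then $\bO_X(c;k)\cong\bO(c;k)\cdot\one$.
\item If $X\to Y$ is a pushout of $T_b(f)$, then $\bO_X(c;k)\to\bO_Y(c;k)$ is the composite of a sequence of $\Sigma_c$-equivariant maps, of which the $t$th ($t\ge1$) is a pushout of
\[ \bO_X(c\amalg tb;k)\otimes_{\Sigma_t}f^{\pp t}. \]
Here $c\amalg tb$ is the list $c$ followed by $t$ copies of $b$.
\end{enumerate}
\end{propn}

The next lemma is the familiar cell induction for enveloping operads (compare \cite{Spi,WYCol}), stated for arbitrary classes of morphisms.

\begin{lemma}\label{lem:cells}
Let $\bE$ be as in Proposition~\ref{propn:filt}, and let $\MM'\subseteq\MM$ be classes of morphisms in $\bE$. Suppose that $\MM$ contains $\emptyset\to\one$, and that $\MM\pp\MM\subseteq\MM$ and $\MM\pp\MM'\subseteq\MM'$ up to isomorphism. Let $X$ be an $\bO$-algebra such that $\emptyset\to X$ lies in $\cell\{T_b(m):b\in K,\ m\in\MM\}$. Then for every $k\in K$:
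\begin{enumerate}[(i)]
\item the map $\emptyset\to X_k$ lies in $\cell(\MM)$,
\item if $X\to Y$ is a pushout of $T_b(f)$ with $f\in\MM'$, then $X_k\to Y_k$ lies in $\cell(\MM')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite group $G$, let $G\cdot\MM$ be the class of maps of free $G$-objects $G\cdot m$ with $m\in\MM$. Consider the following condition on an algebra $X$:
\begin{equation}\tag{$\dagger$}
\emptyset\to\bO_X(c;k)\ \text{ lies in }\ \cell(\Sigma_c\cdot\MM)\ \text{ for all } c,k.
\end{equation}
We claim that if $X$ satisfies $(\dagger)$ and $X\to Y$ is as in (ii), then $\bO_X(c;k)\to\bO_Y(c;k)$ lies in $\cell(\Sigma_c\cdot\MM')$.

Fix $t\ge1$ and put $G=\Sigma_c\times\Sigma_t\subseteq\Sigma_{c\amalg tb}$. Restriction to $G$ preserves colimits and takes $\Sigma_{c\amalg tb}\cdot m$ to a coproduct of copies of $G\cdot m$. Hence $\emptyset\to\bO_X(c\amalg tb;k)$ lies in $\cell(G\cdot\MM)$. The operation $g\mapsto(g\pp f^{\pp t})_{\Sigma_t}$ takes pushouts to pushouts, and transfinite composites to transfinite composites of pushouts, because $\otimes_{\Sigma_t}$ preserves colimits in each variable. It takes $G\cdot m$ to $\Sigma_c\cdot(m\pp f^{\pp t})$, which lies in $\Sigma_c\cdot\MM'$. Therefore $\bO_X(c\amalg tb;k)\otimes_{\Sigma_t}f^{\pp t}$ lies in $\cell(\Sigma_c\cdot\MM')$, and the claim follows from Proposition~\ref{propn:filt}(iii).

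The initial algebra satisfies $(\dagger)$: since $\bO$ is $\Sigma$-free, $\bO(c;k)\cdot\one$ is a coproduct of copies of $\Sigma_c\cdot\one$. The claim for $\MM'=\MM$, together with Proposition~\ref{propn:filt}(i) at limit ordinals, now shows by transfinite induction that the given algebra $X$ satisfies $(\dagger)$. Taking $c$ empty in $(\dagger)$ and in the claim gives (i) and (ii).
\end{proof}

\begin{notation}\label{not:MDelta}
For a simplicial set $P$ and $A\in\bV$, let $P\cdot A$ be the simplicial object $[n]\mapsto P_n\cdot A$. Let $\MM_\Delta$ be the class of maps $P\cdot f$ with $P$ weakly contractible and $f$ a cofibration. Let $\MM'_\Delta$ be the class of those where $f$ is a trivial cofibration. For the levelwise tensor product on $\Fun(\Delta^{\op},\bV)$ we have
\[ (P\cdot f)\pp(P'\cdot f')\cong(P\times P')\cdot(f\pp f'), \]
and the unit is $\Delta^0\cdot\one$. Thus Lemma~\ref{lem:cells} applies with $\MM=\MM_\Delta$, and with $\MM'$ equal to either $\MM_\Delta$ or $\MM'_\Delta$.
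\end{notation}

\begin{proof}[Proof of Proposition~\ref{propn:algcof}]
We check the hypotheses of Proposition~\ref{propn:transfer}. In both cases the evaluation functors preserve colimits of chains.

For $\Alg_{\bO}(\bV)$, apply Lemma~\ref{lem:cells} with $\MM$ the cofibrations, and $\MM'$ either the cofibrations or the trivial cofibrations. A transfinite composite of pushouts of (trivial) cofibrations that starts at a cofibrant object is a (trivial) cofibration, by (C2) and (C3). This gives (a) and (b).

Simplicial algebras are algebras in $\Fun(\Delta^{\op},\bV)$, which is again complete, cocomplete and closed. The left adjoint of evaluation at $([n],k)$ takes $f$ to $T_k(\Delta^n\cdot f)$, so we can apply Lemma~\ref{lem:cells} as in Notation~\ref{not:MDelta}. The maps in $\MM_\Delta$ are levelwise cofibrations, and those in $\MM'_\Delta$ are levelwise trivial cofibrations. Hence (a) and (b) follow in the same way.
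\end{proof}

\subsection{Geometric Realizations}\label{subsec:real}

\begin{propn}\label{propn:real}
The forgetful functor $U\colon\Alg_{\bO}(\bV)[W^{-1}]\to\cV^K$ preserves geometric realizations.
\end{propn}

We will compute these as strict colimits of suitable simplicial algebras.

\begin{defn}
For a simplicial object $X$ in a cocomplete category, let $X^+$ be the augmented simplicial object with $\colim_{\Delta^{\op}}X$ in degree $-1$. A simplicial object $X$ in $\bV$ is \emph{good} if $X^+$ takes values in $\bV^c$ and $\gamma X^+$ is a colimit diagram in $\cV$.
\end{defn}

\begin{lemma}\label{lem:good}
If $\emptyset\to X$ lies in $\cell(\MM_\Delta)$, then $X$ is good.
\end{lemma}

\begin{proof}
We first show that $P\cdot A$ is good when $P$ is weakly contractible and $A$ is cofibrant. We have $(P\cdot A)^+=P^+\cdot A$, where $P^+$ is $P$ augmented by a point. Since $P$ is weakly contractible, $P^+$ is a colimit diagram in the $\infty$-category $\cS$ of spaces. The functor $\Set\to\cV$ given by $S\mapsto\gamma(S\cdot A)$ preserves coproducts, so it is left Kan extended from the one-point set. It is thus the restriction of the colimit-preserving functor $\cS\to\cV$ that takes the point to $\gamma A$. Hence $\gamma(P^+\cdot A)$ is a colimit diagram.

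Now write $\emptyset\to X$ as the composite of a chain $(X_\alpha)_{\alpha\le\lambda}$ of pushouts of maps in $\MM_\Delta$. The functor $(-)^+$ preserves colimits, so in each degree $n\ge-1$ the objects $X_\alpha^+$ form a chain of cofibrations. We show by induction that $X_\alpha$ is good. If $X_{\alpha+1}$ is obtained by attaching $P\cdot A\to P\cdot B$, then Theorem~\ref{thm:cis}(ii) gives
\[ \gamma X_{\alpha+1}^+\simeq\gamma X_\alpha^+\amalg_{\gamma(P\cdot A)^+}\gamma(P\cdot B)^+. \]
If $\alpha$ is a limit ordinal, then $\gamma X_\alpha^+\simeq\colim_{\beta<\alpha}\gamma X_\beta^+$ by Corollary~\ref{cor:chains}. In both cases we conclude because a colimit of colimit diagrams is a colimit diagram.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:real}]
Put $\bA=\Alg_{\bO}(\bV)$ and $\bD=\Alg_{\bO}(\bV^c)$. Let $\bE\subseteq\Fun(\Delta^{\op},\bA)$ be the full subcategory of simplicial algebras $X$ such that $X_k$ is good for every colour $k$. The category $\bD$ contains the cell objects of $\bA$. By Lemmas~\ref{lem:cells}(i) and \ref{lem:good}, $\bE$ contains the cell objects of $\Fun(\Delta^{\op},\bA)$. So by Proposition~\ref{propn:algcof} and Theorem~\ref{thm:cis}(i), both inclusions induce equivalences on localizations.

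Constant diagrams on objects of $\bD$ lie in $\bE$, since $\Delta^0\cdot A$ is good for $A$ cofibrant. Colimits over $\Delta^{\op}$ in $\bA$ are reflexive coequalizers, so they are computed in $\bV$. It follows from the definition of goodness and from (C5) that $\colim$ takes $\bE$ to $\bD$ and preserves weak equivalences. By Lemma~\ref{lem:colim}, $\gamma X^+$ is therefore a colimit diagram in $\bA[W^{-1}]$ for every $X\in\bE$. Its image under $U$ is a colimit diagram because the $X_k$ are good.

By Theorem~\ref{thm:cis}(iii) for $\bA$, every simplicial object of $\bA[W^{-1}]$ is equivalent to $\gamma X$ for some $X\in\bE$. This proves the proposition.
\end{proof}

\subsection{Comparison}\label{subsec:comp}

Composition with the symmetric monoidal functor $\gamma\colon\bV^c\to\cV$ gives a functor $\Alg_{\bO}(\bV^c)\to\Alg_{\bO}(\cV)$. It inverts weak equivalences, since equivalences of algebras are detected in $\cV^K$. In view of Proposition~\ref{propn:pseudo}, the following result contains Theorem~\ref{thm:B}.

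\begin{thm}\label{thm:alg}
Let $\bV$ be a symmetric monoidal cofibration category and $\bO$ a $\Sigma$-free operad. Then the functors
\[ \Alg_{\bO}(\bV)[W^{-1}]\longleftarrow\Alg_{\bO}(\bV^c)[W^{-1}]\xrightarrow{\ \Phi\ }\Alg_{\bO}(\cV) \]
are equivalences.
\end{thm}

\begin{proof}
The left functor is an equivalence by Proposition~\ref{propn:algcof} and Theorem~\ref{thm:cis}(i). The functor $\Phi$ commutes with the forgetful functors to $\cV^K$. By \cite[Corollary 4.7.3.16]{HA}, it is an equivalence provided that
\begin{enumerate}[(1)]
\item its source and target have geometric realizations, which the forgetful functors preserve,
\item both forgetful functors are conservative and have left adjoints,
\item $\Phi$ preserves free algebras, in the sense that the canonical comparison of the two left adjoints is an equivalence.
\end{enumerate}

By Lemma~\ref{lem:monloc}, conditions (1) and (2) hold for the target; see \cite[Corollary 3.1.3.5, Lemma 3.2.2.6, Proposition 3.2.3.1]{HA}. For the source, (1) follows from Theorem~\ref{thm:cis}(ii) and Proposition~\ref{propn:real}. Every morphism in the source is equivalent to the image of a strict morphism, by Theorem~\ref{thm:cis}(iii), so conservativity follows from (C5) for $\bV$.

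To construct the left adjoint for the source, let $\mathcal{G}_k$ be the groupoid whose objects are the pairs $(c,\phi)$ with $\phi\in\bO(c;k)$, and whose morphisms are the permutations carrying one pair to another. The strict free algebra on $Z\in\bV^K$ is given by
\[ (TZ)_k\cong\colim_{(c,\phi)\in\mathcal{G}_k}Z_{c_1}\otimes\dots\otimes Z_{c_n}. \]
Since $\bO$ is $\Sigma$-free, $\mathcal{G}_k$ is equivalent to a set, so this colimit is a coproduct. Coproducts and tensor products in $\bV^c$ preserve weak equivalences. Hence we have an adjunction
\[ T:(\bV^c)^K\rightleftarrows\Alg_{\bO}(\bV^c):U \]
in which both functors preserve weak equivalences. It descends to the localizations, and $(\bV^c)^K[W^{-1}]\simeq\cV^K$ by Theorem~\ref{thm:cis}. This completes the proof of (2).

By \cite[\S 3.1.3]{HA}, a family of maps $Z'_k\to F_k$ in $\cV$ exhibits an algebra $F$ as free on $Z'$ precisely when the induced maps
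\[ \colim_{(c,\phi)\in\mathcal{G}_k}Z'_{c_1}\otimes\dots\otimes Z'_{c_n}\to F_k \]
are equivalences. These colimits are again coproducts. The functor $\gamma\colon\bV^c\to\cV$ preserves tensor products and coproducts, so the maps $\gamma Z_k\to\gamma(TZ)_k$ exhibit $\Phi(TZ)$ as free on $\gamma Z$. This proves (3).
\end{proof}

\begin{remark}
The hypothesis on $\bO$ cannot be weakened if the conclusion is to hold for all $\bV$. In simplicial sets, $\bO$-algebras have a transferred model structure for any $\bO$ \cite{BM}. The free algebra in its localization on one point of each colour thus has the discrete underlying spaces $\pi_0\mathcal{G}_k$. The corresponding free algebra in $\Alg_{\bO}(\cS)$ has underlying spaces $\mathcal{G}_k$. These agree only when $\bO$ is $\Sigma$-free.
\end{remark}

\section{Rectification of Enriched $\infty$-Operads}\label{sec:operads}

We now let the set of objects vary, following the outline of \cite[\S 5]{CH} and its predecessor for enriched categories \cite{HauRect}. In \S\ref{subsec:sets} we check that the reduction to sets of objects does not require presentability, and in \S\ref{subsec:rect} we prove the main theorem.

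\subsection{Sets of Objects}\label{subsec:sets}

Let $\cV$ be a large symmetric monoidal $\infty$-category. Chu and Haugseng \cite[Definition 2.4.3]{CH} define a Cartesian fibration
\[ \Alg_{\Delta_{\mathbb{F}}^{\op}/\cS}(\cV)\to\cS \]
whose fibre at a small space $X$ consists of the $\cV$-enriched $\infty$-operads with space of objects $X$. Such an object $\mathcal{O}$ has an underlying ordinary category $\pi_0\mathcal{O}$, whose objects are the points of $X$ and whose sets of morphisms are $\pi_0\Map(\one,\mathcal{O}(x;y))$.

A morphism is \emph{fully faithful} if it is an equivalence on all multimorphism objects, or equivalently if it is Cartesian over $\cS$. It is \emph{essentially surjective} if the induced functor on $\pi_0$ is so; see \cite[\S 3.3]{CH} and \cite[\S\S 5.1, 5.3]{GH}. Writing $\FFES$ for the class of morphisms with both properties, we put
\[ \Opd_\infty^{\cV}:=\Alg_{\Delta_{\mathbb{F}}^{\op}/\cS}(\cV)[\FFES^{-1}]. \]
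For $\cV$ locally small, and in particular for $\cV$ coming from a model category, this is equivalent to the full subcategory of complete objects by \cite[Corollary 3.5.8 and Remark 3.5.9]{CH}.

\begin{notation}
For a set $S$, let $\sOp_S$ be the operad of \cite[Definition 5.1.5]{CH}, whose algebras are the operads with set of objects $S$. We take its colours to be the tuples $(x_1,\dots,x_n;y)$ in $S$, viewed as corollas with labelled edges. Let $\Alg_{\sOp/\Set}(\cV)\to\Set$ be the Cartesian fibration for $S\mapsto\Alg_{\sOp_S}(\cV)$.
\end{notation}

\begin{remark}\label{rmk:free}
As noted in \cite{CH}, the operad $\sOp_S$ is $\Sigma$-free. An operation is an isomorphism class of trees with edges labelled in $S$, equipped with orderings of the vertices, of the incoming edges at each vertex, and of the leaves. An automorphism of a tree that preserves the orderings of incoming edges is the identity, by induction from the root. Hence no non-trivial reordering of the vertices fixes an operation.
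\end{remark}

\begin{propn}\label{propn:sets}
For every large symmetric monoidal $\infty$-category $\cV$ there is an equivalence
\[ \Alg_{\sOp/\Set}(\cV)[\FFES^{-1}]\simeq\Opd_\infty^{\cV}. \]
\end{propn}

In the presentable case this is \cite[Corollary 5.1.13]{CH}. We will use the following facts about localizations.

\begin{lemma}\label{lem:locs}\
\begin{enumerate}[(i)]
\item Let $\cE\to\mathcal{B}$ be a Cartesian fibration, and let $\mathcal{B}'\to\mathcal{B}$ be a localization at a class $W$. Then $\mathcal{B}'\times_{\mathcal{B}}\cE\to\cE$ is a localization at the Cartesian morphisms over $W$.
\item Let $\cE\to\mathcal{B}$ be a Cartesian fibration whose fibres carry classes $W_b$ of weak equivalences preserved by the pullback functors, and let $W$ be their union. Then $\cE\to\cE[W^{-1}]$ is the map of Cartesian fibrations over $\mathcal{B}$ that corresponds to the natural maps $\cE_b\to\cE_b[W_b^{-1}]$.
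\item Let $L\colon\mathcal{C}\to\mathcal{D}$ be a localization. Let $R$ be a class of morphisms in $\mathcal{D}$ that contains the equivalences and is closed under equivalence of arrows. If every element of $R$ is equivalent to a morphism in the image of $L$, then $\mathcal{C}[(L^{-1}R)^{-1}]\simeq\mathcal{D}[R^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is dual to \cite[Tag 038W]{Ker}, and (ii) follows from the dual of \cite[Proposition 2.1.4]{Hin}. In (iii), a functor out of $\mathcal{C}$ inverts $L^{-1}R$ exactly when it factors through $\mathcal{D}$ and the factorization inverts $R$. So both sides have the same universal property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:sets}]
Put $\cE=\Alg_{\Delta_{\mathbb{F}}^{\op}/\cS}(\cV)$ and $\cE_0=\Set\times_{\cS}\cE$. We first identify $\cE_0$ with $\Alg_{\sOp/\Set}(\cV)$.

Suppose $\cV$ is presentably symmetric monoidal. Then $\cE$ is equivalent over $\cS$ to its dendroidal analogue, by \cite[Theorems 2.4.4 and 4.2.11, Proposition 4.3.2, Corollary 4.4.5]{CH}. The restriction of the latter to $\Set$ is $\Alg_{\sOp/\Set}(\cV)$ by \cite[Corollary 5.1.11]{CH}. These comparisons identify the values at edges, corollas and linear trees. They therefore preserve objects, multimorphism objects and the categories $\pi_0\mathcal{O}$.

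For general $\cV$, apply this in a larger universe to the $\infty$-category $\widehat{\cV}$ of presheaves of large spaces on $\cV$, with the Day convolution. The Yoneda embedding $\cV\to\widehat{\cV}$ is fully faithful and symmetric monoidal \cite[\S 4.8.1]{HA}. Restrict both sides to the algebras with a small set of objects and with multimorphism objects in $\cV$. This gives $\cE_0\simeq\Alg_{\sOp/\Set}(\cV)$, compatibly with $\FFES$.

It remains to show that $\cE_0[\FFES^{-1}]\to\cE[\FFES^{-1}]$ is an equivalence. We use the argument of \cite[Theorem 5.3.17]{GH}. Let $\cE_\Delta$ be the pullback of $\cE$ along the localization $\Set_\Delta\to\cS$ from simplicial sets, and define $\FFES$ in $\cE_\Delta$ as the preimage of $\FFES$ in $\cE$. By Lemma~\ref{lem:locs}(i), $\cE_\Delta\to\cE$ is a localization. Every map of spaces is equivalent to the image of a map of simplicial sets, so every Cartesian morphism of $\cE$ is equivalent to one coming from $\cE_\Delta$. Lemma~\ref{lem:locs}(iii) now gives $\cE_\Delta[\FFES^{-1}]\simeq\cE[\FFES^{-1}]$.

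Let $i\colon\cE_0\to\cE_\Delta$ be the fully faithful inclusion. Cartesian pullback along the natural inclusion $P_0\to P$ of the vertices of a simplicial set defines a functor $r\colon\cE_\Delta\to\cE_0$. It comes with an equivalence $ri\simeq\mathrm{id}$ and a natural transformation $ir\to\mathrm{id}$. The components of this transformation lie in $\FFES$, because they are Cartesian and $P_0\to\pi_0P$ is surjective. It follows that $r$ preserves $\FFES$, by cancellation for Cartesian morphisms and the 2-of-3 property for equivalences of categories. Hence $i$ and $r$ become inverse equivalences after inverting $\FFES$.
\end{proof}

\subsection{Rectification}\label{subsec:rect}

Let $\bV$ be a symmetric monoidal cofibration category and put $\cV=\bV[W^{-1}]$. We write $W$ also for the class of morphisms in $\Opd^{\bV}$ that are the identity on objects and weak equivalences on all multimorphism objects. Let $\Opd^{\bV^c}$ be the full subcategory of operads whose multimorphism objects are cofibrant. For such an operad $\bO$, the symmetric monoidal functor $\gamma\colon\bV^c\to\cV$ gives a category $\pi_0\bO$ as above.

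\begin{defn}\label{def:DK}
A \emph{resolution} of a morphism $F\colon\bO\to\bP$ in $\Opd^{\bV}$ is a commutative square
\[
\begin{tikzcd}
\bO' \arrow{r}{F'}\arrow{d} & \bP' \arrow{d}\\
\bO \arrow{r}{F} & \bP
\end{tikzcd}
\]
with vertical maps in $W$ and $F'$ in $\Opd^{\bV^c}$. We call $F$ a \emph{Dwyer--Kan equivalence} if it has a resolution such that
\begin{enumerate}[(1)]
\item $F'$ is a weak equivalence on all multimorphism objects,
\item $\pi_0F'$ is essentially surjective.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:res}
Every morphism in $\Opd^{\bV}$ has a resolution.
\end{lemma}

\begin{proof}
Suppose $F\colon\bO\to\bP$ is given by $f\colon S\to S'$ on objects. By Proposition~\ref{propn:algcof} there is a weak equivalence $\bO'\to\bO$ from a cell object of $\Alg_{\sOp_S}(\bV)$. Restriction of algebras along $\sOp_S\to\sOp_{S'}$ has a left adjoint $f_!$. Comparing right adjoints gives $f_!T_k\cong T_{f(k)}$, so $f_!\bO'$ is a cell object. We obtain $\bP'$ by applying (C4) to the induced map $f_!\bO'\to\bP$.
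\end{proof}

\begin{remark}\label{rmk:DK}
If $\bV$ is a symmetric monoidal model category, then the functor from all of $\bV$ to its homotopy category is lax symmetric monoidal. Thus $\pi_0$ is defined on all of $\Opd^{\bV}$, and it takes $W$ to isomorphisms. Conditions (1) and (2) therefore hold for a resolution of $F$ if and only if they hold for $F$ itself. By Lemma~\ref{lem:res}, our definition then agrees with the usual one \cite[Definition 5.2.9]{CH}.
\end{remark}

\begin{thm}\label{thm:main}
For every symmetric monoidal cofibration category $\bV$ there is an equivalence
\[ \Opd^{\bV}[\DK^{-1}]\simeq\Opd_\infty^{\cV}, \]
which on $\Opd^{\bV^c}$ is induced by $\gamma\colon\bV^c\to\cV$.
\end{thm}

\begin{proof}
The categories $\Opd^{\bV}$ and $\Opd^{\bV^c}$ are Cartesian fibrations over $\Set$, with fibres $\Alg_{\sOp_S}(\bV)$ and $\Alg_{\sOp_S}(\bV^c)$. Their pullback functors only reindex multimorphism objects, so they preserve $W$. By Lemma~\ref{lem:locs}(ii) we obtain maps of Cartesian fibrations
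\[ \Opd^{\bV}[W^{-1}]\longleftarrow\Opd^{\bV^c}[W^{-1}]\longrightarrow\Alg_{\sOp/\Set}(\cV). \]
These are equivalences on fibres by Theorem~\ref{thm:alg} and Remark~\ref{rmk:free}, and hence they are equivalences. We thus have a localization
\[ L\colon\Opd^{\bV}\to\Alg_{\sOp/\Set}(\cV) \]
over $\Set$ that preserves Cartesian morphisms.

If $F'$ is a resolution of $F$, then $LF$ is equivalent to $LF'$, which is obtained by applying $\gamma$ to $F'$. By (C5), $LF'$ lies in $\FFES$ exactly when $F'$ satisfies conditions (1) and (2) of Definition~\ref{def:DK}. Since resolutions exist, this shows that $\DK=L^{-1}(\FFES)$.

Every morphism in $\FFES$ is Cartesian. As $L$ is essentially surjective on fibres and preserves Cartesian morphisms, every such morphism is equivalent to one in the image of $L$. Lemma~\ref{lem:locs}(iii) and Proposition~\ref{propn:sets} now give
\[ \Opd^{\bV}[\DK^{-1}]\simeq\Alg_{\sOp/\Set}(\cV)[\FFES^{-1}]\simeq\Opd_\infty^{\cV}.\qedhere \]
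\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:main} to the structure of Proposition~\ref{propn:pseudo}, and use Remark~\ref{rmk:DK}.
\end{proof}

\begin{cor}
For a symmetric monoidal model category $\bV$, the $\infty$-category $\Opd^{\bV}[\DK^{-1}]$ depends only on the symmetric monoidal $\infty$-category $\bV[W^{-1}]$.\qed
\end{cor}

\begin{examples}
Besides the admissible model categories listed in \cite[Examples 5.2.3]{CH}, Theorem~\ref{thm:main} applies to the following.
\begin{enumerate}[(i)]
\item Chain complexes over any commutative ring, with the quasi-isomorphisms. As noted in the introduction, this case is also accessible through semi-model structures.
\item Chain complexes over any commutative ring, with the chain homotopy equivalences \cite[Chapter 18]{MP}. Over $\mathbb{Z}$ this model structure is not cofibrantly generated \cite{ChHo}. Its homotopy category is not well generated \cite[Appendix E]{Nee}, so it has no combinatorial model.
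\item Compactly generated spaces, with the homotopy equivalences and Hurewicz cofibrations \cite[Chapter 17]{MP}.
\item Any symmetric monoidal model category of spectra, with no need to verify the monoid axiom or the flatness of cofibrant objects, and whether or not the sphere is cofibrant.
\end{enumerate}
\end{examples}

\begin{warning}\label{warn:finite}
The statement of Theorem~\ref{thm:main} makes sense for any symmetric monoidal category whose tensor product preserves a given class of weak equivalences. In that generality it is false, even in the presence of factorizations and finite colimits.

Take the finite simplicial sets with the Cartesian product, whose localization is the $\infty$-category of finite spaces. The circle group defines an $\infty$-operad enriched in finite spaces, with one object and only unary operations. If this were equivalent to a strict operad, there would be a simplicial monoid $M$ that is finite as a simplicial set and weakly equivalent to $S^1$. The power maps $x\mapsto x^n$ of $M$ induce multiplication by $n$ on $\pi_1M\cong\mathbb{Z}$, so they are pairwise distinct. But a finite simplicial set has only finitely many endomorphisms.
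\end{warning}

\end{document}
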